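\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Zc}{\mathsf{Z}}
\newcommand{\Bd}{\mathsf{B}}
\newcommand{\ZB}{\mathsf{ZB}}
\newcommand{\OI}{\mathsf{OI}}
\newcommand{\subcx}{\mathsf{SubCx}}
\DeclareMathOperator{\im}{im}

\title{A Short Proof of Homological Exhaustiveness\\ for Grassmannian Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grassmannian persistence diagram of G\"ulen, M\'emoli and Wan attaches a space of cycles to each segment $(b,d)$ of the finite poset indexing a filtration. Their homological exhaustiveness theorem says that this space surjects onto the space of homological features born at $b$ and dying at $d$. We prove the theorem, in full generality and from the definitions, by three equalities between subspaces of a single homology group.

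The same equalities determine the kernel of the surjection. It follows that the surjection is an isomorphism for all filtrations exactly when $b$ covers at most one element of the poset.
\end{abstract}

\section{Introduction}

The persistence diagram of a $1$-parameter filtration counts, for each pair $b<d$, the homological features that appear at $b$ and disappear at $d$. These counts can be computed by M\"obius inversion \cite{Patel}, an operation available on every finite poset. Over a general poset, however, the resulting integers may be negative \cite{KM,MP}, so they no longer count features.

G\"ulen, M\'emoli and Wan \cite{GMW} replace integers by subspaces of a chain space, and subtraction by orthogonal complementation. For a filtration $\F$ over a finite poset and a degree $\rho\geq 0$, this gives the \emph{Grassmannian persistence diagram} $\OI(\ZB_\rho^\F)$. By construction, its value at $(b,d)$ consists of cycles that appear at $b$ and become boundaries at $d$.

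\paragraph{Cycles versus homology classes.}
A homology class is said to die when it merges with older classes, and this may happen while its representatives still do not bound. The features born at $b$ and dying at $d$ in this second sense form a subquotient $P_\rho^{b,d}(\F)$ of $H_\rho(\F(b))$. The central result on the meaning of Grassmannian persistence diagrams, \emph{homological exhaustiveness} \cite[Theorem~6]{GMW}, says that none of these features is missed: taking homology classes defines a surjection
\[
\OI\big(\ZB_\rho^\F\big)((b,d))\longrightarrow P_\rho^{b,d}(\F).
\]

\subsection{Main Contributions}

\paragraph{A short proof.}
The proof in \cite{GMW} lifts the numerator and denominator of $P_\rho^{b,d}(\F)$ to the chain space (Definition~4.12 there) and describes both lifts element by element (Lemma~4.13). It then builds a map between two chain-level quotients, with one element chase for surjectivity and another for well-definedness (Lemma~4.14). Finally, it composes this map with two isomorphisms.

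Our proof (Theorem~\ref{thm:main}) needs no lifts, no intermediate quotients and no auxiliary lemmas. It applies the identity $f^{-1}(f(S))=S+\ker f$ once, directly to the definition of the numerator. The denominator and the theorem then each take one more line. Well-definedness and surjectivity are the two inclusions in the last equality.

\paragraph{The kernel.}
Since the proof consists of equalities, it also tells us which cycles are lost on passing to homology (Proposition~\ref{prop:kernel}). We use this to find all segments at which the surjection is always bijective (Theorem~\ref{thm:iso}). These complements play no role in the proof of Theorem~\ref{thm:main}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} states and proves homological exhaustiveness. Section~\ref{sec:kernel} treats the kernel, and Section~\ref{sec:disc} comments on the hypotheses.

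\subsection{Related Work}

\paragraph{Grassmannian persistence diagrams.}
Theorem~\ref{thm:main} is due to G\"ulen, M\'emoli and Wan, and theirs is the only earlier proof for general posets that we know. The idea of subtracting older cycles from a dying cycle until it bounds is already present in their proofs of \cite[Proposition~4.11 and Lemma~4.14]{GMW}; equation~\eqref{eq:M} below expresses that idea as an identity of subspaces. Their companion paper \cite{GMW1} shows that the surjection is a bijection for linear posets. Birth-death spaces come from \cite{MP,GH}, and the spaces $P_\rho^{b,d}(\F)$ extend those used by Basu and Cox \cite{BC} for one parameter. For connections with M\"obius homology \cite{PS} and its Laplacian, see \cite[Section~5]{GMW} and \cite{Rask}.

\paragraph{Images and kernels.}
Describing a bar by subspaces of the form ``image plus kernel'' is classical for totally ordered index sets. The closest precedent for our argument is the final step of Crawley-Boevey's decomposition theorem \cite[proof of Theorem~1.2]{CB}. There, a complement chosen for a pair of subspaces built from intersections of images and kernels serves also as a complement for a pair built from sums. Our proof shows that the spanning half of this step, adapted to birth-death spaces, needs no total order and already gives exhaustiveness. We invoke no result from any of these papers.

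\section{Preliminaries}\label{sec:prelim}

All definitions in this section are those of \cite{GMW}.

\begin{framed}
\noindent Throughout, $P$ is a finite poset, $K$ is a finite simplicial complex, and $\F:P\to\subcx(K)$ is a \emph{filtration}, that is, an order-preserving map to the poset of subcomplexes of $K$. We fix a degree $\rho\geq0$, use real coefficients, and usually drop $\rho$ and $\F$ from the notation. An empty sum of subspaces is $\{0\}$.
\end{framed}

\paragraph{Chains and Homology.}
The chain space $C_\rho^K$ carries the inner product for which the oriented $\rho$-simplices are orthonormal. For subspaces $W\subseteq U$ of $C_\rho^K$ we put $U\ominus W:=U\cap W^\perp$, so that $U=W\oplus(U\ominus W)$.

For $p\in P$, let $\Bd_p\subseteq\Zc_p\subseteq C_\rho^K$ be the spaces of $\rho$-boundaries and $\rho$-cycles of $\F(p)$, so that $H_\rho(\F(p))=\Zc_p/\Bd_p$. For $p\leq q$, inclusion induces the map
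\[
\iota^{p,q}:H_\rho(\F(p))\to H_\rho(\F(q)),\qquad z+\Bd_p\mapsto z+\Bd_q .
\]
We write $H^{p,q}:=\im\iota^{p,q}$.

\paragraph{Segments.}
A \emph{segment} is a pair $(b,d)$ of elements of $P$ with $b\leq d$. For segments, $(a,c)<_\times(b,d)$ means that $a\leq b$, $c\leq d$ and $(a,c)\neq(b,d)$.\footnote{Unbounded segments $(a,\infty)$ are also allowed in \cite{GMW}. They never lie below a bounded segment, so they do not enter the theorem.}

\begin{definition}[Grassmannian persistence diagram]
For a segment $(b,d)$, set
\[
\ZB(b,d):=\Zc_b\cap\Bd_d,\qquad
W^{b,d}:=\sum_{(a,c)<_\times(b,d)}\ZB(a,c)\ \subseteq\ \ZB(b,d).
\]
The space $\ZB(b,d)$ is the \emph{birth-death space}. The value at $(b,d)$ of the \emph{Grassmannian persistence diagram} is
\[
G^{b,d}:=\OI\big(\ZB_\rho^\F\big)((b,d)):=\ZB(b,d)\ominus W^{b,d}.
\]
\end{definition}

A cycle has \emph{lifespan} $(b,d)$ if it lies in $\ZB(b,d)$ but not in $W^{b,d}$. Since $\ZB(b,d)=W^{b,d}\oplus G^{b,d}$, every nonzero element of $G^{b,d}$ has this lifespan, as noted in \cite[Theorem~5]{GMW}.

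\begin{definition}[Homological features]
For $b\leq c$, set
\[
M^{b,c}:=\sum_{a<b}\big(\iota^{b,c}\big)^{-1}\big(H^{a,c}\big)\ \subseteq\ H_\rho(\F(b)),
\]
with the convention that $M^{b,c}:=\ker\iota^{b,c}$ if $b$ is minimal. For $b<d$, set
\[
N^{b,d}:=\sum_{b\leq c<d}M^{b,c},\qquad P_\rho^{b,d}(\F):=M^{b,d}/N^{b,d}.
\]
\end{definition}

The inclusion $N^{b,d}\subseteq M^{b,d}$ needed to form this quotient is part of equation~\eqref{eq:final} below.

\section{Homological Exhaustiveness}\label{sec:main}

Fix $b\in P$. We write $[z]$ for the class in $H_\rho(\F(b))$ of a cycle $z\in\Zc_b$, and $[S]$ for the image in $H_\rho(\F(b))$ of a subspace $S\subseteq\Zc_b$. The span of the classes older than $b$ is
\[
O:=\sum_{a<b}H^{a,b}=\sum_{a<b}[\Zc_a].
\]

\begin{theorem}[Homological exhaustiveness {\cite[Theorem~6]{GMW}}]\label{thm:main}
For every filtration $\F:P\to\subcx(K)$, every $\rho\geq0$ and all $b<d$ in $P$, the map
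\[
\Phi^{b,d}:G^{b,d}\longrightarrow P_\rho^{b,d}(\F),\qquad z\longmapsto[z]+N^{b,d},
\]
is well defined and surjective.
\end{theorem}

\begin{proof}
For $a<b\leq c$ we have $H^{a,c}=\iota^{b,c}(H^{a,b})$, so the preimage of $H^{a,c}$ under $\iota^{b,c}$ is $H^{a,b}+\ker\iota^{b,c}$. This kernel consists of the classes of those cycles of $\F(b)$ that bound in $\F(c)$. Summing over $a<b$ (or, if $b$ is minimal, using the convention) gives
\begin{equation}\label{eq:M}
M^{b,c}=O+\ker\iota^{b,c}=O+[\ZB(b,c)].
\end{equation}
The summands of $W^{b,d}$ are the spaces $\ZB(b,c)$ with $b\leq c<d$, together with spaces $\ZB(a,c)\subseteq\Zc_a$ with $a<b$, whose classes lie in $O$. Summing \eqref{eq:M} over $b\leq c<d$ therefore gives
\begin{equation}\label{eq:N}
N^{b,d}=O+[W^{b,d}].
\end{equation}
Since $\ZB(b,d)=W^{b,d}+G^{b,d}$, equation \eqref{eq:M} with $c=d$ now reads
\begin{equation}\label{eq:final}
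M^{b,d}=O+[W^{b,d}]+[G^{b,d}]=N^{b,d}+[G^{b,d}],
\end{equation}
which is the assertion.
\end{proof}

\begin{remark}[Interpretation]
Equation~\eqref{eq:M} also recovers the meaning of $M^{b,c}$ established in \cite[Proposition~4.11]{GMW}. A class $\gamma\in H_\rho(\F(b))$ is \emph{born} at $b$ if $\gamma\notin O$. Such a class \emph{dies} at or before $c$ if $\iota^{b,c}(\gamma)$ lies in $\sum_{a<b}H^{a,c}=\iota^{b,c}(O)$, that is, if $\gamma\in O+\ker\iota^{b,c}=M^{b,c}$. Thus \eqref{eq:final} says that every class born at $b$ and dead by $d$ is represented in $G^{b,d}$, up to a sum of older classes and classes that die earlier.
\end{remark}

\section{Cycles versus Homology Classes: the Kernel}\label{sec:kernel}

We now ask when $\Phi^{b,d}$ is injective. Put $A:=\sum_{a<b}\Zc_a\subseteq\Zc_b$, so that $O=[A]$.

\begin{proposition}[Kernel of $\Phi^{b,d}$]\label{prop:kernel}
For all $b<d$,
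\[
\ker\Phi^{b,d}=\big(W^{b,d}+(A\cap\Bd_d)\big)\ominus W^{b,d}.
\]
In particular, $\Phi^{b,d}$ is an isomorphism if and only if $A\cap\Bd_d\subseteq W^{b,d}$.
\end{proposition}

\begin{proof}
Write $W=W^{b,d}$. By \eqref{eq:N} we have $N^{b,d}=[A+W]$. The kernel of $z\mapsto[z]$ is $\Bd_b=\ZB(b,b)$, which lies in $W$ because $b<d$. Hence a cycle $z\in\Zc_b$ satisfies $[z]\in N^{b,d}$ exactly when $z\in A+W$. As $A+W\subseteq\Zc_b$, we get
\[
\ker\Phi^{b,d}=(A+W)\cap G^{b,d}=(A+W)\cap\Bd_d\cap W^\perp .
\]
Finally, $(A+W)\cap\Bd_d=W+(A\cap\Bd_d)$ because $W\subseteq\Bd_d$.
\end{proof}

Recall that $b$ \emph{covers} $a$ if $a$ is maximal among the elements strictly below $b$.

\begin{theorem}[When exhaustiveness is exact]\label{thm:iso}
Fix a finite poset $P$, elements $b<d$ of $P$, and a degree $\rho\geq0$. The map $\Phi^{b,d}$ is an isomorphism for all finite complexes $K$ and all filtrations $\F:P\to\subcx(K)$ if and only if $b$ covers at most one element.
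\end{theorem}

\begin{proof}
If $b$ covers no element, then $A=\{0\}$. If $b$ covers exactly one element $a$, then, as $P$ is finite, every element strictly below $b$ is at most $a$. Hence $A=\Zc_a$ and $A\cap\Bd_d=\ZB(a,d)\subseteq W^{b,d}$. In both cases $\Phi^{b,d}$ is an isomorphism by Proposition~\ref{prop:kernel}.

Suppose now that $b$ covers distinct elements $a_1$ and $a_2$. Let $K$ be a triangulation of the cylinder $S^\rho\times[0,1]$ whose two ends $E_1,E_2$ are subcomplexes. Define a filtration by\footnote{To avoid empty subcomplexes, add one isolated vertex to $K$ and to every $\F(p)$. This does not change any space $\ZB(a,c)$.}
\[
\F(p):=\begin{cases}K&\text{if }p\geq d,\\ \bigcup_{i\,:\,a_i\leq p}E_i&\text{otherwise.}\end{cases}
\]
Each inclusion $E_i\hookrightarrow K$ is a homotopy equivalence, and $E_i$ has no $(\rho+1)$-simplices. So no nonzero $\rho$-cycle of $E_i$ bounds in $K$.

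Let $(a,c)<_\times(b,d)$. If $c<d$, then $\F(c)\subseteq E_1\cup E_2$, so $\Bd_c=\{0\}$. If $a<b$, then $a\geq a_i$ holds for at most one $i$, so $\F(a)$ lies in a single end. Either way $\ZB(a,c)=\{0\}$, and therefore $W^{b,d}=\{0\}$.

Choose a nonzero $\rho$-cycle $z_1$ of $E_1$ and a $\rho$-cycle $z_2$ of $E_2$ homologous to it in $K$. The ends are disjoint, so $z_1-z_2$ is a nonzero element of $A\cap\Bd_d$. By Proposition~\ref{prop:kernel}, $\Phi^{b,d}$ is not injective.
\end{proof}

In a linear poset every element covers at most one element, so Theorem~\ref{thm:iso} recovers the $1$-parameter bijection of \cite{GMW1} at every segment $(b,d)$ with $b<d$ in $P$.

\section{Discussion}\label{sec:disc}

\paragraph{The role of the inner product.}
The only property of $G^{b,d}$ used in the proof of Theorem~\ref{thm:main} is that $W^{b,d}+G^{b,d}=\ZB(b,d)$. The proof uses neither dimensions nor finiteness. It therefore applies verbatim to any poset, any coefficient ring, and any submodule $G$ with $W^{b,d}+G=\ZB(b,d)$. The inner product serves to single out a canonical $G$ that meets $W^{b,d}$ trivially.

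\paragraph{The role of the poset.}
By Proposition~\ref{prop:kernel}, the diagram can exceed the homological count only when a sum of older cycles bounds in $\F(d)$ without being a sum of older cycles that each bound in $\F(d)$. Theorem~\ref{thm:iso} shows that this excess does occur, in every degree, at each segment $b<d$ where two branches of the poset meet at $b$.

\end{document}
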